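# Serrin's problem is well posed in the uniform norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilsbach and Onodera solved Serrin's overdetermined problem for Neumann data close to a constant in $h^{2+\alpha}$, with uniqueness among $h^{3+\alpha}$-small perturbations of the ball. We solve it for all continuous data that are uniformly close to a constant. Uniqueness requires neither boundary regularity nor closeness to a ball, and the domain depends on the datum in a Lipschitz way in the uniform norm. In Hölder spaces the solution map is analytic and gains exactly one derivative. We also prove, in every dimension, that a set of bounded volume whose Neumann datum is uniformly $\delta$-close to a constant is $O(\delta)$-close in measure to a union of disjoint equal balls. In the case of one ball, its boundary lies in an annulus of width $O(\delta)$.

## 1. Introduction

Let $n\ge2$, $B=B_1(0)\subset\mathbb R^n$, $\mathbb S=\partial B$ and $\theta=x/|x|$. Functions on $\mathbb S$ are extended $0$-homogeneously. We write $\|\cdot\|_{k,\alpha}$ for the norm of $C^{k,\alpha}(\mathbb S)$, always with $0<\alpha<1$. For $\rho\in C(\mathbb S)$ with $\rho>-1$, put
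$$\Omega_\rho=\{r\theta:\ \theta\in\mathbb S,\ 0\le r<1+\rho(\theta)\}.$$

A nonempty bounded open set $\Omega$ is *admissible* if there is $u\in C(\overline\Omega)\cap C^\infty(\Omega)$ with
$$-\Delta u=n\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
We extend this torsion function by zero. We call $\Omega$ *regular* if it is of class $C^{2,\alpha}$ for some $\alpha$. The *deficit* of an admissible set is
$$\delta(\Omega)=\limsup_{\Omega\ni x\to\partial\Omega}\big||\nabla u(x)|-1\big|.$$
We say that $\Omega$ *has Neumann datum* $f\in C(\mathbb S)$ if $0\in\Omega$ and
$$|\nabla u(x)|-f(x/|x|)\to0\quad\text{as }\Omega\ni x\to\partial\Omega. \tag{1.1}$$
This formulation, in the spirit of Vogel [V], needs no boundary regularity. For regular sets it says $-u_\nu=f$ on $\partial\Omega$, where $\nu$ is the outer normal.

### Known results

A regular domain with $\delta(\Omega)=0$ is a unit ball (Serrin [S], Weinberger [W]).

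*Prescribed data.* Bianchini, Henrot and Salani [BHS] proved existence for data homogeneous of a positive degree different from $1$. Gilsbach and Onodera [GO] treated degree $0$. In our normalization, they take $g$ small in the little Hölder space $h^{2+\alpha}(\mathbb S)$ and orthogonal to the linear functions. They find a unique small pair $(\rho,a)\in h^{3+\alpha}(\mathbb S)\times\mathbb R^n$ such that $\Omega_\rho$ has barycenter $0$ and Neumann datum $1+g+a\cdot\theta$. The map $g\mapsto\rho$ is $C^1$ into $h^{2+\alpha}$, and
$$\|\rho\|_{2,\alpha}+|a|\le C\|g\|_{2,\alpha}.$$
Onodera [O] later proved existence, local uniqueness and optimal stability for a weighted family of such problems, also by perturbation in Hölder spaces.

*A priori stability.* Aftalion, Busca and Reichel [ABR] obtained a logarithmic estimate. Brandolini, Nitsch, Salani and Trombetti [BNST] proved closeness to a union of disjoint balls with a Hölder rate in $\delta$. Feldman [F] bounded the symmetric difference with a ball linearly by the $L^2$ deficit. Magnanini and Poggesi [MP1, MP2] bounded the gap between the outer and inner radii by a power of the $L^2$ deficit. Their power is $1$ for $n=2$, arbitrarily close to $1$ for $n=3$, and smaller for $n\geq4$. The preprint [CMV] states a linear bound in terms of the Lipschitz seminorm of $u_\nu$. The constants in these single-ball estimates depend on geometric or regularity parameters of $\Omega$. See [LXY, §1] for a recent account.

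### New results

**Theorem 1.** There are $\varepsilon,C_0,C>0$ depending only on $n$, with $C_0\varepsilon\le\frac12$, such that the following holds on $\mathcal G=\{g\in C(\mathbb S):\|g\|_\infty<\varepsilon\}$.

**(a)** For each $g\in\mathcal G$ there is exactly one pair $(\Omega,a)$, with $\Omega$ admissible and $a\in\mathbb R^n$, such that $\Omega$ has Neumann datum $1+g+a\cdot\theta$ and
$$\int_\Omega x\,dx=0,\qquad |a|\le\tfrac12,\qquad |\Omega|<(2-C_0\|g\|_\infty)|B|.$$
It has the form $(\Omega_{\rho(g)},a(g))$ with $\rho(g)\in C(\mathbb S)$.

**(b)** We have $\rho(0)=0$ and $a(0)=0$. For $g,\tilde g\in\mathcal G$,
$$\|\rho(g)-\rho(\tilde g)\|_\infty+|a(g)-a(\tilde g)|\le C\|g-\tilde g\|_\infty, \tag{1.2}$$
$$\Big|a(g)+\frac1{|B|}\int_{\mathbb S}g\,\theta\,d\theta\Big|\le C\|g\|_\infty^2. \tag{1.3}$$

**(c)** For all $k\ge1$ and $\alpha$, the map $g\mapsto(\rho(g),a(g))$ is real analytic from $\mathcal G\cap C^{k,\alpha}(\mathbb S)$ to $C^{k+1,\alpha}(\mathbb S)\times\mathbb R^n$.

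**(d)** For each $\alpha$ there is $\varepsilon_\alpha=\varepsilon_\alpha(n)\in(0,\varepsilon)$ with the following property. Let $k\ge0$, and let $g\in C^{k,\alpha}(\mathbb S)$ satisfy $\|g\|_{0,\alpha}<\varepsilon_\alpha$ and $\int_{\mathbb S}g\theta\,d\theta=0$. Then
$$K^{-1}\|g\|_{k,\alpha}\le\|\rho(g)\|_{k+1,\alpha}\le K\|g\|_{k,\alpha},\qquad K=K(n,k,\alpha).$$

By (c), smooth data give smooth solutions, so $h^{2+\alpha}$ data give $h^{3+\alpha}$ solutions. Thus Theorem 1 contains the theorem of [GO], with these improvements:

| | [GO] | Theorem 1 |
|---|---|---|
| Data | small in $h^{2+\alpha}$ | continuous, small in $L^\infty$ |
| Uniqueness class | graphs small in $h^{3+\alpha}$ | open sets of volume up to almost $2\lvert B\rvert$ |
| Estimates | $C^{2,\alpha}\to C^{2,\alpha}$ | $C^0\to C^0$, and two-sided $C^{k,\alpha}\to C^{k+1,\alpha}$ for all $k\ge0$ |
| Dependence | $C^1$, in a weaker norm | analytic, in the optimal norm |

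If $g$ is even, uniqueness gives $a(g)=0$, so no correction of the datum is needed.

The uniqueness statement rests on the following estimate.

**Theorem 2.** For every $V>0$ there are $\delta_0,C>0$, depending only on $n$ and $V$, with the following property. Let $\Omega$ be admissible, with $|\Omega|\le V$ and $\delta:=\delta(\Omega)\le\delta_0$. Then $\Omega$ contains $N\ge1$ pairwise disjoint balls $B_R(z_i)$ such that
$$|R-1|+\Big|\Omega\setminus\bigcup_{i=1}^N B_R(z_i)\Big|\le C\delta .$$
If $N=1$, then $\Omega\subset B_{1+C\delta}(z_1)$.

In particular, if $|\Omega|\le\frac32|B|$ and $\delta$ is small, then $B_{1-C\delta}(z)\subset\Omega\subset B_{1+C\delta}(z)$ with $C=C(n)$. The linear rate also holds in the class of domains customary in earlier work.

**Corollary 3.** Let $\Omega$ be regular and connected, with diameter at most $d$, and suppose it satisfies the interior ball condition with radius $r$. Put $R_\Omega=n|\Omega|/|\partial\Omega|$. Then there are concentric balls $B_{r_i}(z)\subset\Omega\subset B_{r_e}(z)$ with
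$$r_e-r_i\le C(n,d/r)\,\big\||\nabla u|-R_\Omega\big\|_{L^\infty(\partial\Omega)}.$$

Nearly round ellipsoids show that the linear rates are optimal. Two disjoint unit balls show that the volume threshold for $N=1$ cannot exceed $2|B|$. The annuli $\{L<|x|<L+2/n\}$, $L\to\infty$, show that Theorem 2 needs a volume bound. We use the uniform deficit, so the $L^2$ estimates above are not superseded. Some of our constants come from compactness and are not explicit.

## 2. Identities and compactness

For any admissible set, comparison with inscribed balls gives $u\ge\frac12\operatorname{dist}(\cdot,\partial\Omega)^2$ in $\Omega$. Hence the level sets $\{u=t\}$ approach $\partial\Omega$ as $t\downarrow0$. If $|\nabla u|$ is bounded away from zero near $\partial\Omega$, then for small $t$ the set
$$\Omega^t=\{u>t\}$$
is smooth and has torsion function $u-t$. Moreover $\limsup_{t\downarrow0}\delta(\Omega^t)\le\delta(\Omega)$.

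For the rest of this section $\Omega$ is regular, $f=|\nabla u|$ on $\partial\Omega$, and $M=\max f$. Put
$$U=\tfrac12(1-|x|^2),\qquad w=u-U,\qquad P=|\nabla u|^2+2u .$$
Then $w$ is harmonic, and Weinberger's function $P$ satisfies $\Delta P=2|D^2w|^2$. Hence $P\le M^2$, and $u$ is $M$-Lipschitz on $\mathbb R^n$. Consequently
$$Q:=x\cdot\nabla w-w+\tfrac12(M^2-1)=\tfrac12\big(M^2-P+|\nabla w|^2\big) \tag{2.1}$$
is a *nonnegative harmonic function* in $\Omega$.

For $\phi\in C^1(\overline\Omega)\cap C^2(\Omega)$ with bounded Laplacian, Green's formula reads
$$\int_{\partial\Omega}f\phi=\int_\Omega(n\phi+u\Delta\phi). \tag{2.2}$$
We also use the classical Rellich–Pohozaev identities
$$\int_{\partial\Omega}f^2\nu=0,\qquad \int_{\partial\Omega}f^2\,x\cdot\nu=n\int_\Omega P=n(n+2)\int_\Omega u. \tag{2.3}$$

**Lemma 4.** Let $\Omega$ be regular and connected, with $\frac14\le f\le2$ and $|\Omega|\le V$. Then
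$$|\Omega\cap B_r(x)|\ge c(n)r^n\qquad(x\in\overline\Omega,\ 0<r\le\tfrac18), \tag{2.4}$$
and $|\partial\Omega|+\operatorname{diam}\Omega\le C(n,V)$.

*Proof.* Let $m(r)=|\Omega\cap B_r(x)|>0$. Integrating $-\Delta u=n$ over $\Omega\cap B_r(x)$ gives, for almost every $r$,
$$\tfrac14|\partial\Omega\cap B_r(x)|\le nm+2m'.$$
The isoperimetric inequality then yields $n|B|^{1/n}m^{1-1/n}\le4nm+9m'$. Since $m\le|B|r^n$, the term $4nm$ is at most half of the left side when $r\le\frac18$. Thus $(m^{1/n})'\ge|B|^{1/n}/18$, which proves (2.4).

Connectedness, (2.4) and the volume bound control the diameter. Finally, $\int_{\partial\Omega}f=n|\Omega|$ controls the perimeter. ∎

Suppose in addition that $\delta=\delta(\Omega)\le\frac12$. Place the origin in $\Omega$. Then (2.2) with $\phi=P$, together with (2.3), gives
$$2\int_\Omega u|D^2w|^2\le n\int_\Omega(M^2-P)=\int_{\partial\Omega}(M^2-f^2)\,x\cdot\nu\le C(n,V)\delta. \tag{2.5}$$
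Integral estimates of this kind underlie [BNST, F, MP1].

**Lemma 5.** Given $V,\eta>0$, there is $\delta_0>0$ with the following property. If $\Omega$ is regular and connected, $|\Omega|\le V$ and $\delta(\Omega)\le\delta_0$, then there are $N\ge1$ disjoint balls $B_1(y_i)$ with
$$\Big\|u-\sum_{i=1}^NU(\cdot-y_i)_+\Big\|_{L^\infty(\mathbb R^n)}\le\eta. \tag{2.6}$$

*Proof.* Take such sets $\Omega_j$ with $\delta(\Omega_j)\to0$. After translations they lie in a fixed ball. A subsequence of the uniformly Lipschitz functions $u_j$ converges uniformly to some $u_*$, and smoothly on compact subsets of $\{u_*>0\}$. By (2.3)–(2.5),
$$(n+2)\int u_j=|\Omega_j|+o(1)\ge c>0,$$
so $u_*\not\equiv0$.

By (2.5), $D^2u_*=-I$ and $|\nabla u_*|^2+2u_*=1$ in $\{u_*>0\}$. On each component, therefore, $u_*=U(\cdot-y)$ for some $y$. Since $u_*$ vanishes on its boundary, the component is $B_1(y)$. There are finitely many components, and the lemma follows by contradiction. ∎

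## 3. Proofs of Theorem 2 and Corollary 3

Constants in this section depend on $n$ and $V$. In Steps 1–5, $\Omega$ is regular and connected.

Put $r_0=(2/3)^{1/n}$ and $r_1=(1+r_0)/2$. Apply Lemma 5 with a small $\eta$, and let $z_i$ maximize $u$ over $\overline{B_{1/2}(y_i)}$. Then $|z_i-y_i|\le2\sqrt\eta$. For small $\eta$ we have $\nabla u(z_i)=0$, $B_{r_1}(z_i)\subset\Omega$, and $u\ge\frac14$ on $B_{1/2}(z_i)$.

**Step 1: interior estimate.** Take $z_i$ as the origin, so that $\nabla w(0)=0$. By (2.5) and interior estimates for harmonic functions, $|\nabla w|^2\le C\delta$ in $B_{1/4}$. Averaging (2.1) over $B_{1/4}$ and using (2.5) gives
$$0\le Q(0)\le C\delta .$$
In particular $|w(0)|\le C\delta$. Harnack's inequality in $B_{r_1}$ and interior estimates give $|D^2Q|\le C\delta$ in $B_{r_0}$.

Since $\nabla Q=(D^2w)x$, we have $\nabla Q(0)=0$ and $\partial_rQ=r\,\partial_r^2w$. Hence $|\partial_r^2w|\le C\delta$ in $B_{r_0}$, and so
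$$|w|\le C\delta\quad\text{in }\overline{B_{r_0}}. \tag{3.1}$$

**Step 2: inscribed balls.** Let $c=\frac12(M^2-1)$, so that $|c|\le2\delta$. Along each ray from the origin, until it first meets $\partial\Omega$,
$$\partial_r\frac{w-c}{r}=\frac Q{r^2}\ge0 .$$
If the first boundary point $x$ has $|x|\le1$, then (3.1) gives $\frac12(|x|^2-1)=w(x)\ge-C\delta$. Thus $B_R(z_i)\subset\Omega$ for all $i$, with $R=1-C_1\delta$ and $C_1$ independent of $\eta$. The mean value property and $2u\le M^2$ give
$$\frac1{|\partial B_R|}\int_{\partial B_R(z_i)}u=u(z_i)-\frac{R^2}2\le C\delta. \tag{3.2}$$

**Step 3: the balls are disjoint if $\eta$ and $\delta_0$ are small.** Otherwise there is a sequence of sets, with $\eta,\delta\to0$, in which two of the balls intersect. Choose coordinates so that their centers are $\pm be_n$, where $0<b<R$. Then $0\in\Omega$, and (2.6) gives $b\to1$ and $u(0)\to0$. Hence $\ell:=\operatorname{dist}(0,\partial\Omega)\to0$.

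Comparison in the two balls gives $u\ge b|x_n|-\frac12|x|^2$ on $\mathbb R^n$. The functions $u(\ell y)/\ell$ are $M$-Lipschitz, positive in $B$, and vanish somewhere on $\mathbb S$. Their Laplacian is $-n\ell$ where they are positive. A subsequence therefore converges locally uniformly to a $1$-Lipschitz function $v\ge|y_n|$. This limit is harmonic in $B$ and in $\{y_n>0\}$, and it vanishes at some $\bar y\in\mathbb S$.

Necessarily $\bar y_n=0$, and the Lipschitz bound gives $v(\bar y+e_n)\le1$. The nonnegative harmonic function $v-y_n$ thus vanishes at an interior point of $\{y_n>0\}$, and hence throughout that half-space. So $v(0)=0$. This contradicts the mean value property in $B$, because $v\ge|y_n|$.

**Step 4: the remaining volume.** Let $G=\Omega\setminus\bigcup_iB_R(z_i)$. Integrate $\operatorname{div}(u\nabla u)$ over $\Omega$ and over each ball. By (3.2),
$$\int_G(|\nabla u|^2-nu)=-\sum_i\int_{\partial B_R(z_i)}uu_\nu\le C\delta .$$
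Together with (2.5), this gives
$$M^2|G|\le\int_GP+C\delta\le(n+2)\int_Gu+C\delta .$$
By (2.6), $u\le\eta+2\sqrt\eta+C_1\delta$ on $G$. For small $\eta$ and $\delta_0$ the last integral is absorbed, so $|G|\le C\delta$.

**Step 5: the outer ball when $N=1$.** Take $z_1=0$. Step 4 and (2.4) give $\Omega\subset B_{1+C\delta^{1/n}}$. Hence $|w|\le C\delta^{1/n}$ by the maximum principle.

On $\{|x|\ge r_0\}$ the function $\psi=2-|x|^{-n}$ is superharmonic and at least $\frac12$. For small $\delta$,
$$x\cdot\nabla\psi-\psi=(n+1)|x|^{-n}-2\ge\tfrac12\quad\text{on }\partial\Omega .$$
Let $\tau=\max_{\overline\Omega\setminus B_{r_0}}w/\psi$, so that $\tau\le C\delta^{1/n}$. We claim that $\tau\le C\delta$, and may assume $\tau>0$.

The subharmonic function $w-\tau\psi$ attains its maximum $0$ on $\partial B_{r_0}$ or on $\partial\Omega$. In the first case (3.1) proves the claim. In the second case, at the maximum point, $\nabla w-\tau\nabla\psi=\lambda\nu$ with $\lambda\ge0$. Equivalently,
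$$x-\tau\nabla\psi=(f+\lambda)\nu .$$
At that point also $|x|^2=1+2w=1+2\tau\psi$. Taking squared lengths gives
$$(1-\delta)^2\le1-2\tau(x\cdot\nabla\psi-\psi)+C\tau^2\le1-\tau+C\tau^2 .$$
Since $\tau$ is small, $\tau\le4\delta$, and the claim follows. Thus $\frac12(|x|^2-1)=w\le C\delta$ on $\partial\Omega$, so $\Omega\subset B_{1+C\delta}$.

**Step 6: general sets.** By (2.4), a regular set satisfying the hypotheses has at most $C$ components. Apply Steps 1–5 to each of them.

For an admissible set, halve $\delta_0$ and apply the result to $\Omega^t$. Along a sequence $t\downarrow0$, the number of balls is constant and their centers and radii converge. Since $\Omega^t\uparrow\Omega$, all conclusions pass to the limit. This proves Theorem 2. ∎

*Proof of Corollary 3.* Comparison with interior balls and the isoperimetric inequality give $r\le R_\Omega\le d$. Rescale so that $R_\Omega=1$. Then $d$ and $1/r$ are at most $d/r$, and it suffices to treat small $\delta$.

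A point of $\Omega$ at distance less than $r$ from $\partial\Omega$ has a unique nearest boundary point. Moving along normals therefore retracts $\Omega$ onto $\Omega'=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge r/2\}$. So $\Omega'$ is connected, and $u\ge r^2/8$ on it.

Take $\eta<r^2/8$ in (2.6). Then $\Omega'$ lies in the disjoint union $\bigcup_iB_1(y_i)$ and contains every $y_i$. Hence $N=1$, and Steps 2 and 5 apply. ∎

## 4. A priori estimates for prescribed data

From now on constants depend only on $n$, unless stated otherwise. Call an admissible set *$\eta$-round* if $B_{1-\eta}\subset\Omega\subset B_{1+\eta}$ and $\delta(\Omega)\le\eta$. For $\eta<1$, comparison gives
$$(U-2\eta)_+\le u\le(U+2\eta)_+ . \tag{4.1}$$
In particular $u\to U$ in $C^\infty_{\rm loc}(B)$ as $\eta\to0$.

**Lemma 6.** There are $\varepsilon_0,C_0,C>0$ with the following property. Suppose $\Omega$ has Neumann datum $1+g+a\cdot\theta$, where $\|g\|_\infty\le\varepsilon_0$, $|a|\le\frac12$ and $|\Omega|<(2-C_0\|g\|_\infty)|B|$. Then $|a|\le C\|g\|_\infty$, and $\Omega$ is $\eta$-round with $\eta=C\big(\|g\|_\infty+|\int_\Omega x\,dx|\big)$.

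*Proof.* Take $\varepsilon_0\le\frac18$. Let $D$ be the component of $\Omega^t$ containing $0$. For small $t$, Lemma 4 gives $|D|\ge c$, $D\subset B_C$ and $|\partial D|\le C$. With $f_0=1+a\cdot\theta\ge\frac12$,
$$\int_{\partial D}f_0^2\,a\cdot\nu=\int_D2f_0\,\frac{|a|^2-(a\cdot\theta)^2}{|x|}\,dx\ge c|a|^2 .$$
The last inequality holds because at least half of $D$ lies outside a double cone of small fixed aperture around $\mathbb Ra$.

By the first identity in (2.3), the left side equals
$$\int_{\partial D}(f_0^2-|\nabla u|^2)\,a\cdot\nu\le C|a|\big(\|g\|_\infty+o(1)\big)\qquad(t\downarrow0).$$
Hence $|a|+\delta(\Omega)\le C\|g\|_\infty$.

Apply Theorem 2 with $V=2|B|$. For large $C_0$ the volume bound excludes $N\ge2$. The center $z_1$ is then within $C\|g\|_\infty$ of the barycenter, which proves the lemma. ∎

We use De Silva's improvement of flatness [DS, Lemma 4.1], and only for classical solutions. A function $v$ is *$\kappa$-flat* in the unit direction $e$ if $(y\cdot e-\kappa)_+\le v(y)\le(y\cdot e+\kappa)_+$ in $B$.

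> There are dimensional constants $\bar r\in(0,\frac12]$ and $\bar\kappa>0$ with the following property. Let $0<\kappa\le\bar\kappa$, and let $v$ be $\kappa$-flat with $0\in\partial\{v>0\}$. Suppose $|\Delta v|\le\kappa^2$ in $B\cap\{v>0\}$ and $||\nabla v|-1|\le\kappa^2$ on $B\cap\partial\{v>0\}$. Then $v(\bar r\,\cdot)/\bar r$ is $\kappa/2$-flat in some direction $e'$.

The two flatness inequalities imply $|e-e'|\le C\kappa$.

**Lemma 7.** There are $\eta_0>0$ and $t_0\in(0,\frac1{16n}]$ such that every $\eta_0$-round set has the following properties.

1. $|\nabla u|\ge\frac12$ in $A:=\{0<u<t_0\}$.
2. Suppose $\Omega$ is regular and $|\nabla u|$ has modulus of continuity $\omega$ on $\partial\Omega$. If $x_0$ is a boundary point nearest to $x\in\Omega$, then $\big||\nabla u(x)|-|\nabla u(x_0)|\big|\le\omega^*(|x-x_0|)$. The modulus $\omega^*$ depends only on $n$ and $\omega$.
3. Suppose $\Omega$ is of class $C^{2,\alpha}$ and has Neumann datum $f$ with $\|f\|_{1,\alpha}\le L$. Then the $C^{2,\alpha}$ character of $\partial\Omega$ (the size and norms of its local graph representations) and $\|u\|_{C^{2,\alpha}(\overline\Omega)}$ are controlled by $n,\alpha,L$.

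*Proof.* First let $\Omega$ be regular. For $x_0\in\partial\Omega$, put
$$\ell_j=\bar r^{\,j}\ell_0,\qquad v_j(y)=\frac{u(x_0+\ell_jy)}{\ell_j|\nabla u(x_0)|},\qquad \sigma_j^2=\max\big\{2n\ell_j,\ 2\min(\omega(\ell_j),2\eta_0)\big\}.$$
Both $|\Delta v_j|$ and the free boundary error of $v_j$ are at most $\sigma_j^2$.

Fix a small $\kappa_0\le\bar\kappa$. By (4.1), we can choose $\ell_0$ and then $\eta_0$ so that $v_0$ is $\kappa_0$-flat and $\sigma_0\le\kappa_0$. By induction, $v_j$ is $\kappa_j$-flat in a direction $e^{(j)}$, where
$$\kappa_{j+1}=\max\{\kappa_j/2,\sigma_{j+1}\}\le\kappa_0 .$$
Moreover $\kappa_j\to0$ at a rate determined by $n$ and $\omega$.

Let $x\in\Omega$ have nearest boundary point $x_0$, with $|x-x_0|\le\ell_0/2$. Choose $j$ with $\ell_{j+1}<2|x-x_0|\le\ell_j$, and put $y=(x-x_0)/\ell_j$. Then $B_{\bar r/2}(y)\subset B\cap\{v_j>0\}$. The interior gradient estimate gives
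$$|\nabla v_j(y)-e^{(j)}|\le C\kappa_j .$$
This proves (2). It also proves (1), provided $C\kappa_0\le\frac14$ and $t_0\le\ell_0^2/8$. For nonregular sets, (1) follows by halving $\eta_0$ and applying the result to $\Omega^t$.

In the setting of (3), $\kappa_j\le C(L)\ell_j^\beta$ for a dimensional $\beta\in(0,1)$. Summing the changes of direction shows that $v_j$ is $C(L)\ell_j^\beta$-flat in the direction $-\nu(x_0)$, for every $x_0$ and $j$. As in the proof of [DS, Theorem 1.1], this controls the $C^{1,\beta}$ character of $\partial\Omega$. Then [GT, Theorem 8.33] bounds $u$ in $C^{1,\beta}(\overline\Omega)$.

Now use the hodograph transform [KN]. Take $e_n=-\nu(x_0)$. In a neighborhood of controlled size, set $y=(x',u(x))$ and $x_n=h(y)$. With $E(\xi)=(1+|\xi'|^2)/(2\xi_n)$, the problem becomes
$$\operatorname{div}DE(\nabla h)=n\ \text{ in }\{y_n>0\},\qquad E_{\xi_n}(\nabla h)=-\tfrac12f(y',h)^2\ \text{ on }\{y_n=0\}.$$
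The matrix $D^2E$ is positive definite for $\xi_n>0$. For $i<n$, the derivative $h_i$ solves $\operatorname{div}(D^2E(\nabla h)\nabla h_i)=0$ with conormal datum $-\frac12\partial_i[f(y',h)^2]$. The coefficients and the datum are bounded in $C^{0,\gamma}$, where $\gamma=\min(\alpha,\beta)$.

The Schauder estimate for conormal problems [L] bounds $h_i$ in $C^{1,\gamma}$ on a smaller half-ball. The equation then bounds $h_{nn}$ in $C^{0,\gamma}$. Repeating the argument with $\gamma=\alpha$ proves (3). ∎

Define
$$W=u-x\cdot\nabla u,\qquad Z=W-u-16nu^2=-x\cdot\nabla u-16nu^2 .$$
The function $W$ generates the dilations $\lambda u(x/\lambda)$, which preserve $0$-homogeneous Neumann data. It satisfies $\nabla W=-(D^2u)x$ and $\Delta W=n$. By Lemma 7(1),
$$\Delta Z=2n+32n^2u-32n|\nabla u|^2\le-4n\quad\text{in }A. \tag{4.2}$$

Put $s_0=t_0/2$. By (4.1), $|x|^2=1-2t_0+O(\eta_0)$ on $\{u=t_0\}$. The dilates of this set by factors in $[1,1+s_0]$ thus stay in a fixed compact subset of $B$. Decreasing $\eta_0$, we may therefore assume that $\overline\Omega\subset(1+s_0)\Omega$ and
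$$
\begin{gathered}
W\ge\tfrac14\ \text{ on }\{u\ge t_0\},\qquad Z\ge\tfrac14\ \text{ on }\{u=t_0\},\\
u((1+s)x)\le t_0-s/4\quad\text{if }u(x)=t_0\text{ and }0\le s\le s_0 .
\end{gathered} \tag{4.3}
$$

**Lemma 8.** Let $\Omega$ be $\eta_0$-round, with Neumann datum $f\in C(\mathbb S)$.

1. $Z\ge0$ in $A$. In particular, for $0<t<t_0$, we have $\Omega^t=\Omega_{\rho_t}$ with $\rho_t$ smooth.
2. Suppose $\Omega=\Omega_\rho$ with $\rho\in C^{2,\alpha}$. Then $Z>0$ on $\overline A$ and $W>0$ on $\overline\Omega$. If $\|f\|_{1,\alpha}\le L$, then $\|\rho\|_{2,\alpha}\le C(n,\alpha,L)$.

*Proof.* (1) For $0<s\le s_0$ put
$$v_s(x)=u((1+s)x),\qquad H_s=u-16nsu^2-v_s .$$
The function $u+\frac12|x|^2$ is subharmonic on $\mathbb R^n$. Hence $\Delta v_s\ge-n(1+s)^2\ge-n-3ns$ in distributions. As in (4.2), $\Delta(u-16nsu^2)\le-n-6ns$ in $A$. So $H_s$ is superharmonic in $A$. By (4.3), it is positive on $\{u=t_0\}$.

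Let $I$ be the set of $s\in(0,s_0]$ for which $v_s=0$ outside $\Omega$. It is relatively closed and contains $s_0$. For $s\in I$, the minimum principle gives $H_s\ge0$ in $A$. In particular $v_s\le u$ near $\partial\Omega$.

To see that $I$ is open, it suffices to show that, for $s\in I$, the sets $\partial\{v_s>0\}$ and $\partial\Omega$ are disjoint. Suppose they share a point $x_0$. Choose $l,l'$ with $f(x_0)<l<l'<(1+s)f(x_0)$. By (1.1) there is a small ball $B_{2r}(x_0)$ in which $v_s\le u\le l|x-x_0|$, and in which $|\nabla v_s|\ge l'$ wherever $v_s>0$.

Start at a point $y\in\{v_s>0\}$ close to $x_0$, and follow $\nabla v_s/|\nabla v_s|$ for time $r$. At the endpoint we obtain $l'r\le l(r+|y-x_0|)$. This is false as $y\to x_0$.

Thus $I=(0,s_0]$, and $Z=\lim_{s\downarrow0}H_s/s\ge0$ in $A$. It follows that $x\cdot\nabla u<0$ on $\{u=t\}$. Each ray from the origin therefore crosses this level set exactly once, and transversally.

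(2) On $\partial\Omega$ we have $Z=W=f\,x\cdot\nu>0$. The positivity statements follow from (4.2), (4.3) and $W\ge Z$.

On $\partial\Omega$ the function $|\nabla u|-f$ vanishes, and $x\cdot\nabla f=0$. Hence
$$W_\nu=x\cdot\nabla|\nabla u|=x\cdot\nabla(|\nabla u|-f)=(x\cdot\nu)\,\partial_\nu(|\nabla u|-f).$$
By Lemma 7(3), $|W_\nu|\le K\,x\cdot\nu$ with $K=K(n,\alpha,L)$.

The minimum of $Z$ over $\overline A$ is attained on $\{u=t_0\}$, where $Z\ge\frac14$, or on $\partial\Omega$. At a minimum point on $\partial\Omega$,
$$0\ge Z_\nu=W_\nu+f\ge f-K\,x\cdot\nu ,$$
so $Z\ge f^2/K$ there. In either case $x\cdot\nu\ge c(n,\alpha,L)>0$ on all of $\partial\Omega$. Lemma 7(3) and the implicit function theorem now bound $\|\rho\|_{2,\alpha}$. ∎

## 5. The linearized problem

Fix a smooth cutoff $\chi$ that vanishes near $0$ and equals $1$ near $1$. Choose $c_0>0$ so small that $(1+c_0)^n\le\frac32$ and that
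$$\Phi_\rho(x)=\big(1+\chi(|x|)\rho(\theta)\big)x$$
is a diffeomorphism $\overline B\to\overline{\Omega_\rho}$ for every $\rho\in C^1(\mathbb S)$ with $\|\rho\|_\infty<c_0$. No derivative bound is needed, because $\Phi_\rho$ preserves rays. With $u_\rho$ the torsion function of $\Omega_\rho$, define
$$F(\rho)=|\nabla u_\rho|\circ\Phi_\rho\big|_{\mathbb S},\qquad \mu(\rho)=\int_{\Omega_\rho}x\,dx=\frac1{n+1}\int_{\mathbb S}(1+\rho)^{n+1}\theta\,d\theta,$$
$$\Psi(\rho,a)=\big(F(\rho)-1-a\cdot\theta,\ \mu(\rho)\big).$$
We identify functions on $\mathbb S$ and on $\partial\Omega_\rho$ radially. Under this identification, $(x\cdot\nu)\,d\sigma=(1+\rho)^n\,d\theta$.

**Lemma 9.** The map $F$ is analytic from $\{\rho\in C^{2,\alpha}:\|\rho\|_\infty<c_0\}$ to $C^{1,\alpha}$. It is also analytic from a neighborhood of $0$ in $C^{1,\alpha}$ to $C^{0,\alpha}$.

Let $\rho$ lie in the first set, suppose $\Omega=\Omega_\rho$ is $\eta_0$-round, and let $\dot\rho\in C^{2,\alpha}$. Let $p$ be the harmonic function in $\Omega$ with boundary values $W\dot\rho/(1+\rho)$, and put $q=p/W$. Then, with $f=F(\rho)$,
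$$F'(\rho)\dot\rho=-Wq_\nu,\qquad \mu'(\rho)\dot\rho=\int_{\partial\Omega}\frac{p\,x}{f}. \tag{5.1}$$

*Proof.* Put $J=\det D\Phi_\rho$. The function $v=u_\rho\circ\Phi_\rho$ solves
$$-\operatorname{div}\big(J\,D\Phi_\rho^{-1}D\Phi_\rho^{-T}\nabla v\big)=nJ\ \text{ in }B,\qquad v=0\ \text{ on }\mathbb S .$$
For $k=0,1$, the coefficients depend analytically on $\rho\in C^{k+1,\alpha}$, with values in $C^{k,\alpha}(\overline B)$. By [GT, Theorems 6.14 and 8.34], the operator is an isomorphism on the $C^{k+1,\alpha}$ functions vanishing on $\mathbb S$. Its target is $C^{0,\alpha}(\overline B)$ if $k=1$, and the space of divergences of $C^{0,\alpha}$ fields if $k=0$.

Operator inversion is analytic, so $\rho\mapsto v$ is analytic. The field $D\Phi_\rho^{-T}\nabla v$ does not vanish on $\mathbb S$, by Hopf's lemma for $k=1$ and by continuity for $k=0$. Its length $F(\rho)$ is therefore analytic in $\rho$.

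Now vary $\rho$ in the direction $\dot\rho$, and let $X=\dot\Phi\circ\Phi_\rho^{-1}$. The derivative of $u_\rho$ at a fixed point is
$$\dot u=\dot v\circ\Phi_\rho^{-1}-X\cdot\nabla u\in C^{1,\alpha}(\overline\Omega).$$
It is harmonic. On $\partial\Omega$ we have $X=\frac{\dot\rho}{1+\rho}x$ and $W=-x\cdot\nabla u$. Hence $\dot u=p$, and $X=qx$ on $\partial\Omega$.

The derivative of the gradient at a moving boundary point is therefore
$$\nabla p+(D^2u)X=\nabla p-q\nabla W=W\nabla q .$$
Taking the component along $\nabla u/|\nabla u|=-\nu$ gives the first formula. The second follows from $\mu'(\rho)\dot\rho=\int_{\partial\Omega}q\,x\,(x\cdot\nu)$ and $W=f\,x\cdot\nu$. ∎

Formula (5.1) contains neither the curvature of $\partial\Omega$ nor derivatives of $f$. This allows an estimate independent of all regularity norms.

**Proposition 10.** There are dimensional constants $0<\eta_1\le\min(\eta_0,c_0/2)$ and $C$ with the following property. If $\rho\in C^{2,\alpha}$ and $\Omega_\rho$ is $\eta_1$-round, then
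$$\Psi'(\rho,a):C^{2,\alpha}\times\mathbb R^n\to C^{1,\alpha}\times\mathbb R^n$$
is an isomorphism. Moreover, $\Psi'(\rho,a)(\dot\rho,\dot a)=(\dot g,\dot\zeta)$ implies
$$\|\dot\rho\|_\infty+|\dot a|\le C\big(\|\dot g\|_\infty+|\dot\zeta|\big). \tag{5.2}$$

*Proof.* Use the notation of Lemma 9, and put $\varphi=-Wq_\nu=\dot g+\dot a\cdot\theta$.

*Step 1: a barrier estimate.* We show that
$$\sup_\Omega|q|\le4\sup_{\{u\ge t_0\}}|p|+2\|\varphi\|_\infty. \tag{5.3}$$
On $\{u\ge t_0\}$ this follows from (4.3). Let $\tau=\max_{\overline A}p/Z$, which is well defined by Lemma 8(2), and suppose $\tau>0$. The subharmonic function $p-\tau Z$ attains its maximum $0$ at a point of $\partial A$.

If $u=t_0$ at that point, then $\tau\le4|p|$ there. If the point lies on $\partial\Omega$, it also maximizes
$$\frac{p-\tau Z}W=q-\tau+\tau\,\frac{u+16nu^2}W .$$
The normal derivative of this function there is $(-\varphi-\tau f)/W$, and it is nonnegative. Hence $\tau\le2\|\varphi\|_\infty$.

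Since $0<Z\le W$, we have $q\le\max(\tau,0)$ in $A$. Applying the same argument to $-p$ proves (5.3).

*Step 2: proof of (5.2).* We have $\operatorname{div}(W^2\nabla q)=W\Delta p-p\Delta W=-np$. Hence, for $\phi\in C^1(\overline\Omega)$,
$$\int_\Omega W^2\nabla q\cdot\nabla\phi=n\int_\Omega p\phi-\int_{\mathbb S}\varphi\,(\phi\circ\Phi_\rho)\,f\,(1+\rho)^n\,d\theta. \tag{5.4}$$

Suppose (5.2) fails for every choice of $\eta_1$ and $C$. Then there are $\eta_j$-round sets $\Omega_j=\Omega_{\rho_j}$, with $\eta_j\to0$ and possibly varying $\alpha$, and variations satisfying
$$\|\dot\rho_j\|_\infty+|\dot a_j|=1,\qquad \|\dot g_j\|_\infty+|\dot\zeta_j|\to0 .$$
The functions $W_j$ are uniformly bounded. So are $p_j$, by the maximum principle, and $q_j$, by (5.3). Taking $\phi=q_j$ in (5.4) gives $\int W_j^2|\nabla q_j|^2\le C$.

Along a subsequence, $\dot a_j\to\dot a$ and $p_j\to p$ in $C^\infty_{\rm loc}(B)$. Also $W_j\to W_0:=\frac12(1+|x|^2)$ in $C^\infty_{\rm loc}(B)$. By Fatou's lemma, $q=p/W_0$ belongs to $H^1(B)$. The fields $W_j^2\nabla q_j$ are bounded in $L^2$, so their integrals over $\Omega_j\setminus B_r$ are small when $r$ is close to $1$ and $j$ is large. We can therefore pass to the limit in (5.4):
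$$\int_BW_0^2\nabla q\cdot\nabla\phi=n\int_Bp\phi-\int_{\mathbb S}(\dot a\cdot\theta)\phi\qquad(\phi\in C^1(\mathbb R^n)).$$

Take $\phi=h/W_0$, where $h$ is a homogeneous harmonic polynomial of degree $k$. Then $\operatorname{div}(W_0^2\nabla\phi)=-nh$, and $W_0^2\phi_\nu=(k-1)h$ on $\mathbb S$. Integration by parts gives
$$(k-1)\int_{\mathbb S}ph=-\int_{\mathbb S}(\dot a\cdot\theta)h .$$
The case $k=1$ gives $\dot a=0$. The other cases then give $p=b\cdot x$ for some $b\in\mathbb R^n$.

The perimeters $|\partial\Omega_j|$ are bounded and $f_j\to1$ uniformly. By (5.1) and (2.2),
$$\dot\zeta_j=\int_{\partial\Omega_j}f_jp_jx+o(1)=\int_{\Omega_j}p_j\,(nx-2\nabla u_j)+o(1)\longrightarrow(n+2)\int_B(b\cdot x)\,x\,dx .$$
Thus $b=0$. The sets $\{u_j\ge t_0\}$ stay in a compact subset of $B$, so (5.3) gives $\sup|q_j|\to0$. This contradicts the normalization.

*Step 3: bijectivity.* We have $0<W\in C^{1,\alpha}(\overline\Omega)$. Consider the operator
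$$q\mapsto\big(W\Delta q+2\nabla W\cdot\nabla q+nq,\ -Wq_\nu\big)=\big(\Delta(Wq),\ -Wq_\nu\big)$$
from $C^{2,\alpha}(\overline\Omega)$ to $C^{0,\alpha}(\overline\Omega)\times C^{1,\alpha}(\partial\Omega)$. It is a compact perturbation of $q\mapsto(W\Delta q,-W(q_\nu+q))$, which is an isomorphism by [GT, Theorem 6.31]. Hence
$$(q,\dot a)\mapsto\Big(\Delta(Wq),\ -Wq_\nu-\dot a\cdot\theta,\ \int_{\partial\Omega}\frac{Wq\,x}f\Big)$$
is Fredholm of index zero. It is injective by (5.1), (5.2) and the maximum principle for $Wq$. So it is bijective.

Solve with right side $(0,\dot g,\dot\zeta)$, and put $\dot\rho=(1+\rho)q|_{\partial\Omega}\in C^{2,\alpha}$. By (5.1), $\Psi'(\rho,a)(\dot\rho,\dot a)=(\dot g,\dot\zeta)$. Thus $\Psi'(\rho,a)$ is surjective, and it is injective by (5.2). ∎

## 6. Proof of Theorem 1

### Global inversion

Put
$$\mathcal V_\alpha=\{(g,\zeta)\in C^{1,\alpha}\times\mathbb R^n:\ \|g\|_\infty+|\zeta|<\varepsilon\},$$
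$$\mathcal U_\alpha=\{(\rho,a)\in C^{2,\alpha}\times\mathbb R^n:\ \|\rho\|_\infty<c_0,\ |a|<\tfrac12,\ \Psi(\rho,a)\in\mathcal V_\alpha\}.$$
Choose $\varepsilon\le\min(\varepsilon_0,1/(2C_0))$ so small that Lemma 6 yields $\eta_1$-roundness and $|a|\le\frac14$ whenever $\|g\|_\infty+|\int_\Omega x\,dx|<\varepsilon$. Since $|\Omega_\rho|<\frac32|B|$, this applies at every point of $\mathcal U_\alpha$. By Proposition 10, $\Psi:\mathcal U_\alpha\to\mathcal V_\alpha$ is a local analytic diffeomorphism.

This map is also proper. Suppose $\Psi(\rho_j,a_j)\to(g,\zeta)$ in $\mathcal V_\alpha$. By Lemma 8(2), the $\rho_j$ are bounded in $C^{2,\alpha}$. A subsequence of $(\rho_j,a_j)$ therefore converges in $C^{2,\alpha/2}\times\mathbb R^n$ to some $(\rho,a)$ with $\rho\in C^{2,\alpha}$. The limit satisfies $\|\rho\|_\infty\le c_0/2$, $|a|\le\frac14$ and $\Psi(\rho,a)=(g,\zeta)$, so it lies in $\mathcal U_\alpha$.

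The local inverse in $C^{2,\alpha}$ provides preimages of $\Psi(\rho_j,a_j)$ that converge to $(\rho,a)$ in $C^{2,\alpha}\times\mathbb R^n$. By local injectivity in $C^{2,\alpha/2}$, these preimages equal $(\rho_j,a_j)$ for large $j$. This proves properness.

For a proper local homeomorphism, the number of preimages is finite and locally constant. The set $\mathcal V_\alpha$ is convex, and by Lemma 6 the only preimage of $(0,0)$ is $(0,0)$. Hence $\Psi:\mathcal U_\alpha\to\mathcal V_\alpha$ is an analytic diffeomorphism. Integrating (5.2) along segments in $\mathcal V_\alpha$ gives
$$\|\rho-\tilde\rho\|_\infty+|a-\tilde a|\le C\big(\|g-\tilde g\|_\infty+|\zeta-\tilde\zeta|\big) \tag{6.1}$$
for $(\rho,a)=\Psi^{-1}(g,\zeta)$ and $(\tilde\rho,\tilde a)=\Psi^{-1}(\tilde g,\tilde\zeta)$.

### Existence and (1.2)

By (6.1), the map $g\mapsto\Psi^{-1}(g,0)$ extends to a map $g\mapsto(\rho(g),a(g))$ from $\mathcal G$ to $C(\mathbb S)\times\mathbb R^n$ satisfying (1.2).

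Given $g\in\mathcal G$, choose smooth $g_j\in\mathcal G$ converging uniformly to $g$. The corresponding torsion functions are uniformly Lipschitz. A subsequence converges uniformly, and smoothly on compact subsets of $\Omega_{\rho(g)}$, to a torsion function of $\Omega_{\rho(g)}$.

The data $1+g_j+a(g_j)\cdot\theta$ converge uniformly, so they have a common modulus of continuity. Lemma 7(2) passes to the limit and gives (1.1) with $f=1+g+a(g)\cdot\theta$. Finally, $\mu(\rho(g))=0$, $|a(g)|\le\frac14$ and $|\Omega_{\rho(g)}|<\frac32|B|$.

### Uniqueness

Let $(\Omega,a)$ be any pair as in (a). By Lemma 6, $\Omega$ is $\eta_1$-round and $|a|\le\frac14$. By Lemma 8(1), $\Omega^t=\Omega_{\rho_t}$ with $\rho_t$ smooth, and $\|\rho_t\|_\infty<c_0$ for small $t$.

By (1.1), $\Psi(\rho_t,a)\to(g,0)$ in $C(\mathbb S)\times\mathbb R^n$ as $t\downarrow0$. Thus $(\rho_t,a)\in\mathcal U_\alpha$ for small $t$. Now (6.1) gives $a=a(g)$ and $\rho_t\to\rho(g)$ uniformly. Since the sets $\Omega^t$ increase to $\Omega$, we obtain $\Omega=\Omega_{\rho(g)}$. This proves (a).

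### Proof of (1.3)

By (1.2) we may assume that $g$ is smooth. Put $\sigma=\|g\|_\infty$, $\Omega=\Omega_{\rho(g)}$ and $f=1+g+a\cdot\theta$. Then $\rho$, $a$, $f-1$ and $w$ are uniformly $O(\sigma)$.

Apply (2.2) to the harmonic function $2Q$. Use (2.3), the identity $\int_\Omega|\nabla w|^2=\int_{\partial\Omega}ww_\nu$, and $w_\nu=x\cdot\nu-f$. The result is
$$\int_{\partial\Omega}f|\nabla w|^2=\int_{\partial\Omega}(nw+M^2-f^2)\,w_\nu .$$
Hence $\|\nabla w\|_{L^2(\partial\Omega)}\le C\sigma$. Since $\nabla w=x-f\nu$ on $\partial\Omega$, also $\|\nu-\theta\|_{L^2(\partial\Omega)}\le C\sigma$.

By (2.3), $\int_{\partial\Omega}(f^2-1)\nu=0$. Therefore
$$\int_{\mathbb S}(f^2-1)(1+\rho)^{n-1}\theta\,d\theta=\int_{\partial\Omega}(f^2-1)\big[(\theta\cdot\nu)\theta-\nu\big]=O(\sigma^2).$$
The left side equals $2\int_{\mathbb S}g\theta\,d\theta+2|B|a+O(\sigma^2)$. This completes the proof of (b).

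### Proof of (c)

The case $k=1$ follows from the global inversion. For higher $k$ we differentiate along rotations, a form of Angenent's parameter trick [A]. By uniqueness, $\rho(g\circ O)=\rho(g)\circ O$ for every rotation $O$.

Let $X^I$ denote a product of $|I|$ rotation fields $x_i\partial_j-x_j\partial_i$. These fields span the tangent spaces of $\mathbb S$. Hence $\sum_{|I|\le m}\|X^Ih\|_{l,\alpha}$ is an equivalent norm on $C^{l+m,\alpha}$.

If $g\in C^{l+m,\alpha}$, then $O\mapsto g\circ O$ is of class $C^m$ with values in $C^{l,\alpha/2}$. Take $l=1$, and use the analyticity of $\rho$ for the exponent $\alpha/2$. For $1\le|I|\le m$, the chain rule gives
$$X^I\rho(g)=\sum_{\{I_1,\dots,I_j\}}D^j\rho(g)\big[X^{I_1}g,\dots,X^{I_j}g\big], \tag{6.2}$$
where the sum runs over the partitions of $I$ into nonempty subsequences.

By the case $k=1$ with exponent $\alpha$, the right side is an analytic function of $g\in\mathcal G\cap C^{1+m,\alpha}$ with values in $C^{2,\alpha}$. This proves (c).

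### Proof of (d)

On the ball, $W=W_\nu=1$ on $\mathbb S$. So (5.1) gives
$$\Psi'(0,0)(\dot\rho,\dot a)=\Big((1-\mathcal N)\dot\rho-\dot a\cdot\theta,\ \int_{\mathbb S}\dot\rho\,\theta\,d\theta\Big),$$
where $\mathcal N$ is the Dirichlet-to-Neumann map. The formula extends to $\dot\rho\in C^{1,\alpha}$ by approximation in $C^{1,\alpha/2}$.

By Schauder theory, $1+\mathcal N:C^{1,\alpha}\to C^{0,\alpha}$ is an isomorphism. Thus $\Psi'(0,0):C^{1,\alpha}\times\mathbb R^n\to C^{0,\alpha}\times\mathbb R^n$ has index zero. It is injective, since $\mathcal N$ acts as multiplication by $j$ on spherical harmonics of degree $j$.

By Lemma 9, $\Psi$ has an analytic local inverse in these spaces. By (a), this inverse sends $(g,0)$ to $(\rho(g),a(g))$. The same holds for the exponent $\alpha/2$. Choose $\varepsilon_\alpha$ so that both inverses are defined for $\|g\|_{0,\alpha}<\varepsilon_\alpha$, and so that $\varepsilon_\alpha$ is less than half the radius of convergence of $\rho:C^{0,\alpha}\to C^{1,\alpha}$ at $0$. On this ball each $D^j\rho$ is bounded, and
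$$\|\rho(g)\|_{1,\alpha}\le K\|g\|_{0,\alpha}.$$

Formula (6.2) now holds with $l=0$. For $|I|\le k$, interpolation gives
$$\prod_{i=1}^j\|g\|_{|I_i|,\alpha}\le K\|g\|_{0,\alpha}^{\,j-1}\|g\|_{k,\alpha}\le K\|g\|_{k,\alpha}.$$
Hence $\|\rho(g)\|_{k+1,\alpha}\le K\|g\|_{k,\alpha}$.

The map $F-1$ is also analytic and rotation equivariant near $0$, from $C^{1,\alpha}$ to $C^{0,\alpha}$, and it vanishes at $0$. After decreasing $\varepsilon_\alpha$, the same argument gives
$$\|F(\rho(g))-1\|_{k,\alpha}\le K\|\rho(g)\|_{k+1,\alpha}.$$
If $\int_{\mathbb S}g\theta\,d\theta=0$, then $g$ is the $L^2$ projection of $F(\rho(g))-1$ onto the orthogonal complement of the linear functions. This projection is bounded on $C^{k,\alpha}$, which gives the lower bound. Theorem 1 is proved. ∎
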